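\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title[The Rohlin property for trace scaling automorphisms]{A short proof of the Rohlin property for trace scaling automorphisms of stable AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bratteli and Kishimoto proved that a trace scaling automorphism of a simple stable AF algebra with finitely many extremal traces has the Rohlin property, provided that its scales satisfy a density condition. We give a short self-contained proof. A Poisson limit replaces Connes' noncommutative Rohlin theorem, and one telescoping estimate replaces Kishimoto's constructions for closing a tower and absorbing its remainder. Without the density condition, the same argument gives the weaker Rohlin property that Bratteli and Kishimoto expected to hold.
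\end{abstract}

\maketitle

\section{Introduction}

The papers \cite{EEK}, \cite{EK} and \cite{BK} carry Connes' classification \cite{C75} of trace scaling automorphisms over to stable AF algebras. The first treats stable UHF algebras and the second totally ordered dimension groups. In the third, Bratteli and Kishimoto allow infinitesimals and finitely many extremal traces. Our purpose is to simplify the proof of their main theorem.

We take the \emph{Rohlin property} of an automorphism $\alpha$ of a stable AF algebra $A$ in the strong form of \cite[Section~2]{BK}. Let $k\in\N$ and put $k_1=k$, $k_2=k+1$. Let $E,e\in A$ be projections and $U\in A+\C1$ a unitary with $e\le E$ and $\Ad U\circ\alpha(e)\le E$. Then for every finite set $\mathcal F\subset EAE$ and every $\varepsilon>0$ there should be projections $e_{i,j}\in A$ ($i=1,2$, $0\le j<k_i$) with
\begin{gather}
\sum_{i,j}e_{i,j}=E,\qquad \|[x,e_{i,j}]\|<\varepsilon\quad(x\in\mathcal F),\label{R1}\\
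\|\Ad U\circ\alpha(e_{i,j}e)-e_{i,j+1}\Ad U\circ\alpha(e)\|<\varepsilon,\label{R2}
\end{gather}
where $e_{i,k_i}=e_{i,0}$. In the \emph{weak form} of the property, the two instances of \eqref{R2} with $j=k_i-1$ are replaced by a single one, relating $e_{1,k-1}+e_{2,k}$ to $e_{1,0}+e_{2,0}$. The version stated in \cite[Section~1]{BK} follows from the weak form on taking $E$ large.

Suppose that $A$ is simple and that its densely defined lower semicontinuous traces form a finite dimensional lattice. Then $\alpha$ permutes the finitely many extremal rays of traces. Let $d$ be the order of this permutation.

\begin{definition}[\cite{BK}]
The \emph{set of scales} $\Lambda$ consists of the numbers $\lambda$ such that $\tau\circ\alpha^d=\lambda\tau$ for some extremal trace $\tau$. The automorphism $\alpha$ \emph{scales the traces} if $1\notin\Lambda$, that is, if $\tau\circ\alpha^j\ne\tau$ whenever $\tau$ is extremal and $j\neq0$.
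\end{definition}

\begin{theorem}[Bratteli--Kishimoto]\label{main}
Let $\alpha$ be an automorphism of a simple stable AF algebra $A$ with a finite dimensional lattice of densely defined lower semicontinuous traces. If $\alpha$ scales the traces and $\Z[x,x^{-1}]$ is dense in the real functions on $\Lambda$, then $\alpha$ has the Rohlin property.
\end{theorem}

The proof occupies Section~2.

\begin{remark}
In \cite[Section~2]{BK} the authors anticipate that $1\notin\Lambda$ alone should imply the weak form. Changing one paragraph of our proof confirms this; see Proposition~\ref{weak}.
\end{remark}

As in \cite{BK}, the theorem yields a classification.

\begin{corollary}
Let $\alpha$ be as in Theorem~\ref{main}. Every automorphism $\beta$ of $A$ with $\beta_*=\alpha_*$ on $K_0(A)$ is outer conjugate to $\alpha$.
\end{corollary}

\begin{proof}
The scales depend only on $\alpha_*$, so both automorphisms have the Rohlin property. Two automorphisms of an AF algebra with this property and the same action on $K_0$ are outer conjugate \cite[Theorem~4.1]{EK}.
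\end{proof}

\begin{remark}
The established route to theorems of this kind is due to Kishimoto \cite{K95}, \cite{K96}. One proves that all nonzero powers of $\alpha$ are properly outer on a von Neumann algebra of central sequences, applies Connes' noncommutative Rohlin theorem \cite{C75}, and lifts the resulting tower. One matrix construction then makes the tower cyclic, and a second absorbs the projection left over. These two constructions are quoted in \cite{BK} and written out by Holton \cite[Section~3]{Hol}. Matui \cite[Section~4]{Mat} gives a streamlined account of the route for unital algebras.

Our proof needs neither proper outerness, nor Connes' theorem, nor the two constructions. It is enough to know that each power of $\alpha$ moves some central sequence. Products of independent copies then converge to a Bernoulli shift (Lemma~\ref{bern}), in which a tower can be written down. After that we simply perturb $\alpha$ by a unitary of small support so that it has exact Rohlin towers, and show directly that such a unitary is almost a coboundary (Lemma~\ref{cob}). This reverses the order of \cite{C75} and \cite{HO}, where coboundaries are obtained from the Rohlin property. We know of no earlier use of these two lemmas.

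The other ideas are borrowed. We work in Kirchberg's central sequence algebra \cite{Kir}, as Nawata \cite{Naw} does for trace scaling automorphisms of the stabilized Razak--Jacelon algebra. Prescribing $K_0$-classes by polynomials in $\alpha_*$ is the idea of \cite{BK}, and Lemma~\ref{types} is a short version of their Lemmas~2.1--2.3 and~2.7. Its part~(1) is well known; compare \cite[Section~3]{Mat}. The convexity argument in Lemma~\ref{move} is familiar from Connes' work on centrally trivial automorphisms. In Lemma~\ref{tower} the waiting time tower is classical and the final spectral cut is Kishimoto's \cite{K95}. The proof of Lemma~\ref{cob} is modelled on adiabatic evolution, with an estimate in the style of Kato's smooth operators \cite{Kat}.
\end{remark}

\section{Proof of Theorem 1.2}

Write $A=\overline{\bigcup_nA_n}$, where the $A_n$ are increasing and finite dimensional with units $E_n\neq0$. Let $\cT$ be the finite set of extremal traces with $\tau(E_1)=1$. A statement about an unspecified $\tau$ is meant for all $\tau\in\cT$.

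Since $\alpha$ scales the traces, $A$ is not the algebra of compact operators. We use the following textbook facts (see \cite{Eff} for those on $K_0$). Equivalence and comparison of projections are determined by their classes in $K_0(A)$. An element $g\in K_0(A)$ is positive if $\tau(g)>0$ for all $\tau$. The image of $K_0(A)$ in $\R^{\cT}$ is dense. Each $\tau$ is extremal on every corner of $A$, and $\pi_\tau(A)''$ is a factor.

Choose one minimal projection $\epsilon_{n,s}$ in each simple summand of $A_n$, and put $C_n=E_nAE_n\cap A_n'$. Then
\begin{equation}\label{comm}
C_n\cong\bigoplus_s\epsilon_{n,s}A\epsilon_{n,s}\qquad\text{by}\qquad x\mapsto(x\epsilon_{n,s})_s .
\end{equation}

Fix a free ultrafilter $\omega$ on $\N$. Limits in $m$, and the words ``almost all $m$'', refer to $\omega$. Let $F$ be the C*-algebra of bounded sequences $(x_m)$ in $A$ with $\|[x_m,a]\|\to0$ for all $a\in A$, modulo those with $\|x_ma\|\to0$ for all $a\in A$. It has the unit $(E_m)$, and $\alpha$ acts on it termwise. We need three routine properties of $F$.

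\smallskip
(a) \emph{Representatives.} By averaging over the unitary groups of the $A_n$, any finitely many elements of $F$ can be represented with $x_m\in C_{n(m)}$, where $n(m)\to\infty$. Cutting down by the $E_n$ makes $n(m)$ grow as slowly as we wish. As $C_n$ is AF, we can take the $x_m$ in unital finite dimensional subalgebras $D_m\subset C_{n(m)}$. The spectral theorem in $\prod_mD_m$ shows that $F$ is generated by its projections, and that projections lift from quotients of $F$ to $F$, and from there to such a product. Moreover, if $R\in F$ is a projection, every partial isometry $v\in RFR$ can be written
\begin{equation}\label{exp}
v=e^{iH}v^*v,\qquad H=H^*\in RFR,\quad\|H\|\le\pi .
\end{equation}
To see this, take a polar decomposition with unitary part of a lift of $v$ in the corresponding corner of $\prod_mD_m$.

\smallskip
(b) \emph{Traces.} For $x\in F_+$ and a projection $e\in A$, the functional $a\mapsto\lim_m\tau(x_ma)$ is a trace on $eAe$ dominated by a multiple of $\tau$. By extremality it is a multiple of $\tau$. The factor does not depend on $e$, since $e$ is equivalent to a subprojection of some $E_n$. We denote it by $\tau(x)$. This defines a tracial state $\tau$ on $F$ with
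\begin{equation}\label{fact}
\lim_m\tau(x_mae)=\tau(x)\tau(ae)\qquad(x\in F,\ a\in A).
\end{equation}
By \eqref{fact}, $\alpha$ permutes these states. Put $\cN_\tau=\{x\in F:\tau(x^*x)=0\}$. The ideal $\cN=\bigcap_\tau\cN_\tau$ is $\alpha$-invariant.

\smallskip
(c) \emph{Reindexing.} For a projection $p\in F$ and a word $J=(j_1,\dots,j_l)$ of integers, possibly empty, put $p_J=\alpha^{j_1}(p)\cdots\alpha^{j_l}(p)$. We call the numbers $\tau(p_J)$ the \emph{moments} of $p$. Every projection $q\in F$ has a \emph{copy $q'$ independent of $p$}: the translates of $q'$ commute with those of $p$, and $\tau(q'_Jp_I)=\tau(q_J)\tau(p_I)$ for all words $I,J$. Indeed, list these countably many requirements, together with commutation with a dense sequence in $A$. For fixed $m$, by centrality and \eqref{fact}, the pair $p_m,q_{m'}$ meets the first $m$ of them within $1/m$ for almost all $m'$. Take such a $q_{m'}$ as $q'_m$.

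We write $p\otimes q$ for the projection $pq'$. Its moments are the products of those of $p$ and $q$. Similarly, if the moments of a sequence of projections in $F$ converge, the limits are the moments of a projection in $F$: choose one suitable term from a representative of each.

\smallskip
Let $\cR$ be the ring of endomorphisms of $K_0(A)$ generated by $\alpha_*^{d}$ and $\alpha_*^{-d}$. For $T\in\cR$ we have $\tau\circ T=\widehat T(\tau)\tau$, where $\widehat T(\tau)$ is the value of the corresponding Laurent polynomial at the scale of $\tau$. If $f\in F$ and $e\in A$ are projections, then for almost all $m$ the element $f_me$ is close to a projection, and so has a class in $K_0(A)$. We say that $f$ has \emph{type} $T$ if, for each $e$,
\[
[f_me]=T[e]\qquad\text{for almost all }m .
\]
In that case $\tau(f)=\widehat T(\tau)$. The unit has type $1$, and types respect orthogonal sums and differences of projections.

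\begin{lemma}\label{types}
Let $f,g\in F$ be projections and let $T\in\cR$.
\begin{enumerate}
\item If $\tau(f)<\tau(g)$ for all $\tau$, then $f\precsim g$.
\item If $f$ and $g$ have type $T$, then $\alpha(f)$ has type $T$ and $f\sim g$.
\item If $0<\widehat T(\tau)<\tau(g)$ for all $\tau$, then $g$ has a subprojection of type $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) we have $[\alpha(f_m)e]=\alpha_*[f_m\alpha^{-1}(e)]=\alpha_*T\alpha_*^{-1}[e]=T[e]$, which is the first claim. For the others, fix $n$. For almost all $m$ and all $s$ we have, in the three cases,
\[
[f_m\epsilon_{n,s}]\le[g_m\epsilon_{n,s}],\qquad
[f_m\epsilon_{n,s}]=[g_m\epsilon_{n,s}],\qquad
0\le T[\epsilon_{n,s}]\le[g_m\epsilon_{n,s}].
\]
The inequalities hold because, by \eqref{fact}, they hold strictly under every $\tau$. Represent $f,g$ by projections in $C_{n(m)}$, with $n(m)$ growing so slowly that these relations hold for $n=n(m)$ and almost all $m$. They give the required partial isometry or subprojection in each summand of \eqref{comm}, hence in $C_{n(m)}$, hence in $F$. In (3) the subprojection has type $T$ because every projection of $A$ is equivalent to one in some $A_n$.
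\end{proof}

Call a projection $p\in F$ \emph{balanced} if $\tau(p)=\frac12$ for all $\tau$.

\begin{lemma}\label{move}
For each $\tau\in\cT$ and $j\ne0$ there is a balanced projection $p$ with $\tau(p\alpha^j(p))<\frac12$.
\end{lemma}

\begin{proof}
Since $K_0(A)$ has dense image in $\R^\cT$, each $\epsilon_{m,s}$ has a subprojection whose relative traces are all within $1/m$ of $\frac12$. By \eqref{comm} these define a balanced projection $h$. Given a projection $g\in F$, we may take $h$ independent of $g$. Then $p=gh+(1-g)(1-h)$ is balanced and $g=ph+(1-p)(1-h)$. So the balanced projections generate $F$.

Suppose that the lemma fails for some $\tau$ and $\theta=\alpha^j$. Then $\tau((\theta(p)-p)^2)=0$ for all balanced $p$, and hence $\theta(x)-x\in\cN_\tau$ for all $x\in F$. There is therefore an $n$ such that
\[
\re\tau(v^*\theta(v)E_1)\ge\tfrac12\qquad\text{for all unitaries }v\in C_n .
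\]
Otherwise a sequence of counterexamples would define a unitary $v\in F$ with $\tau(v^*\theta(v))\neq1$. In the factor $M=\pi_\tau(A)''$, let $w$ be the element of least $2$-norm in the $2$-norm closed convex hull of these $v^*\theta(v)$. Then $w\ne0$, and $v^*w\theta(v)=w$ by uniqueness. Thus $cw=w\theta(c)$ for $c\in C_n$.

As $C_n$ contains the centre of $A_n$, we have $zw\theta(z)\ne0$ for some minimal central projection $z$ of $A_n$. Replacing $w$ by $aw\theta(b)$ for suitable matrix units $a,b\in zA_n$, we get $0\ne w\in eM\theta(e)$ with $e=\epsilon_{n,s}$. By \eqref{comm}, $xw=w\theta(x)$ for all $x\in eAe$. Since $M$ is a factor, it follows that $ww^*=\mu e$ and $w^*w=\mu\theta(e)$, where $\mu=\|w\|^2$. Hence
\[
\mu\tau(x)=\tau(w^*xw)=\mu\tau(\theta(x))\qquad(x\in eAe).
\]
By simplicity $\tau\circ\theta=\tau$ on $A$, although $\alpha$ scales the traces.
\end{proof}

Write $|J|$ for the number of distinct letters in a word $J$.

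\begin{lemma}\label{bern}
For $0<s<1$ there is a projection $b\in F$ with $\tau(b_J)=s^{|J|}$ for all $\tau$ and $J$.
\end{lemma}

\begin{proof}
Given $K\in\N$, let $p$ be the $\otimes$-product of projections from Lemma~\ref{move}, one for each pair $(\tau,j)$ with $1\le j\le K$. Then $\tau(p)$ does not depend on $\tau$, and $\tau(p\alpha^j(p))<\tau(p)$ for all these pairs. So a high $\otimes$-power $q$ of $p$ satisfies
\[
\tau(q)=t\le1/K,\qquad\tau(q\alpha^j(q))\le t/K^2\quad(1\le j\le K),
\]
with $t>0$ independent of $\tau$.

Put $q_j=\alpha^j(q)$, and let $J$ be a word of length $l$ whose letters differ by at most $K$. Expand $(1-q)_J$. The nonconstant monomials that involve only the letter $j$ add up to $-q_j$. A monomial involving several letters contains a factor $q_iq_j$ with $i\ne j$. By cyclicity its trace is $\tau(q_iq_jyq_i)$ for a contraction $y$, and this has modulus at most $\|q_iq_j\|_2\|q_i\|_2\le t/K$. Thus
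\[
\bigl|\tau((1-q)_J)-(1-|J|t)\bigr|\le2^lt/K .
\]
As $K\to\infty$, the moments of the $\otimes$-product of $\lfloor t^{-1}\log(1/s)\rfloor$ copies of $1-q$ therefore tend to $s^{|J|}$. Now apply (c).
\end{proof}

\begin{lemma}\label{tower}
For every $N$ there are a number $c>1/(N+1)$ and a projection $f\in F$ such that $f,\alpha(f),\dots,\alpha^{N-1}(f)$ are orthogonal and $\tau(f)=c$ for all $\tau$.
\end{lemma}

\begin{proof}
Take $b$ from Lemma~\ref{bern} and let $b_j$ be the image of $\alpha^j(b)$ in $F/\cN$. The $b_j$ commute, since $\|[b_i,b_j]\|_2^2=2\tau(b_ib_j)-2\tau(b_ib_jb_ib_j)=0$. So they are independent trials, each with probability $s$ of success. The projection
\[
y=\sum_{a=1}^{K}b_0b_1\cdots b_{aN-1}(1-b_{aN})
\]
is the event that the first failure from time $0$ on occurs at one of the times $N,2N,\dots,KN$. For $0<j<N$ this is also the first failure from time $j$ on, whereas on $\alpha^j(y)$ that failure occurs at a time congruent to $j$ modulo $N$. Hence $y\alpha^j(y)=0$. The number $c=\tau(y)=(1-s)\sum_{a=1}^Ks^{aN}$ tends to $1/N$ if we let $K\to\infty$ and then $s\to1$. Fix $s$ and $K$ with $c>1/(N+1)$.

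Lift $y$ to a projection $g\in F$. Then $x=\sum_{j=1}^{N-1}g\alpha^j(g)g$ lies in $\cN$. Represent $g$ by projections $g_m\in D_m$ and $x$ by positive elements $x_m\in g_mD_mg_m$. Choose positive numbers $\delta_m\to0$ with $\tau(x_mE_1)\le\delta_m^2$ for all $\tau$, and let $f_m\le g_m$ be the spectral projection of $x_m$ for $[0,\delta_m]$ in that corner. Then $\|f_mx_m\|\le\delta_m$ and $g_m-f_m\le x_m/\delta_m$. So $f=(f_m)$ satisfies $\tau(f)=c$ and $fxf=0$, and the latter gives $f\alpha^j(f)=0$ for $0<j<N$.
\end{proof}

The next lemma holds for any automorphism of any unital C*-algebra. The idea is to couple the support of $u$ weakly to a long tower. Vectors then leak out along the tower and spend little time in the support, so that switching $u$ on slowly has little effect on them.

\begin{lemma}\label{cob}
For every $\varepsilon>0$ there is an $L\in\N$ with the following property. Let $R\precsim g$ be projections in $F$ such that $R$ and the $\alpha^l(g)$, $|l|\le L$, are mutually orthogonal. Let $u=e^{iH}$, where $H=H^*\in RFR$ and $\|H\|\le\pi$. Then there is a unitary $w\in F$ with $\|u\alpha(w)-w\|<\varepsilon$.
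\end{lemma}

\begin{proof}
Shrinking $g$, choose $v\in F$ with $v^*v=R$ and $vv^*=g$. For $0<\delta<1$ the rotation $W=e^{\delta(v-v^*)}$ satisfies $\|W-1\|\le\delta$ and $gW=g\cos\delta+v\sin\delta$. Represent $F$ faithfully and unitally on a Hilbert space, with a unitary $S$ implementing $\alpha$. Put
\[
g_l=\alpha^l(g),\qquad h=e^{iH/L},\qquad S_j=Wh^jS\quad(0\le j\le L).
\]
Orthogonality gives
\[
g_0S_j=Sg_{-1}\cos\delta+vh^jS\sin\delta,\qquad g_lS_j=Sg_{l-1}\quad(0<|l|\le L).
\]
Let $\xi_0$ be a unit vector and put $\xi_{j+1}=S_j\xi_j$ for $0\le j<L$. Since $\|vh^jS\xi_j\|=\|RS\xi_j\|$, the two relations yield in turn
\[
\|RS\xi_j\|\sin\delta\le\|g_{-1}\xi_j\|+\|g_0\xi_{j+1}\|=\|g_{-1-j}\xi_0\|+\|g_{L-1-j}\xi_L\| .
\]
The $g_l$ are orthogonal, so by the Cauchy--Schwarz inequality
\begin{equation}\label{dwell}
\sum_{j=0}^{L-1}\|RS\xi_j\|\le\frac{2\sqrt L}{\sin\delta}.
\end{equation}

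Put $V=S_{L-1}\cdots S_0$ and $V'=S_L\cdots S_1$. Telescoping gives
\[
(V'-V)\xi_0=\sum_{j=0}^{L-1}S_L\cdots S_{j+2}(S_{j+1}-S_j)\xi_j .
\]
The $j$th term has norm $\|(h-1)RS\xi_j\|\le\frac\pi L\|RS\xi_j\|$. Since $S_LV=V'S_0$, we conclude from \eqref{dwell} that
\[
\|S_LV-VS_0\|=\|V'-V\|\le\frac{2\pi}{\sqrt L\sin\delta}.
\]
The unitary $w=VS^{-L}$ lies in $F$. As $S_L=WuS$ and $S_0=WS$,
\[
\|u\alpha(w)-w\|=\|uSV-VS\|\le2\delta+\frac{2\pi}{\sqrt L\sin\delta}.
\]
Choose $\delta$ small and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $k$ and $\varepsilon$, take $L$ from Lemma~\ref{cob} for $\varepsilon/2$. Let $N\ge4L+3$ be a multiple of $k$, and take $f$ and $c$ from Lemma~\ref{tower}. Note that $c\le1/N$.

\smallskip
\emph{Step 1. An inner perturbation of $\alpha$ has exact towers in $F$.}
By the density hypothesis there are $T,Y\in\cR$ with
\[
\frac1{N+1}<\widehat T<c,\qquad\frac1{k+1}<\widehat Y<\frac1k .
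\]
Use Lemma~\ref{types}(3) to shrink $f$ to a projection of type $T$. Put
\[
f_j=\alpha^j(f),\qquad r=1-\sum_{j=0}^{N-1}f_j,\qquad R=r+f_0=\alpha(r+f_{N-1}).
\]
All the $f_j$ have type $T$, so
\begin{equation}\label{small}
\tau(r)<\tau(f)=\tau(f_j)\qquad\text{for all $\tau$ and $j$.}
\end{equation}
The remainder $r$ has type $Z=1-NT$, and $Z=kZ_1+(k+1)Z_2$, where
\[
Z_1=((k+1)Y-1)Z,\qquad Z_2=(1-kY)Z .
\]
Both $\widehat Z_1$ and $\widehat Z_2$ are strictly positive. Applying Lemma~\ref{types}(3) $2k$ times, we split $r$ into projections $r_{i,j}$ of type $Z_i$, where $i=1,2$ and $j\in\Z/k_i\Z$.

By Lemma~\ref{types}(2) there are partial isometries from $\alpha(f_{N-1})$ to $f_0$ and from each $\alpha(r_{i,j})$ to $r_{i,j+1}$. Their sum is a unitary in $RFR$, which extends to $u=e^{iH}$ as in \eqref{exp}. The automorphism $\beta=\Ad u\circ\alpha$ permutes each of the families $(f_j)_{0\le j<N}$, $(r_{1,j})_j$ and $(r_{2,j})_j$ cyclically. Hence the projections
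\[
p_{1,j}=r_{1,j}+\sum_{a=0}^{N/k-1}f_{ak+j}\quad(0\le j<k),\qquad p_{2,j}=r_{2,j}\quad(0\le j\le k)
\]
have sum $1$ and satisfy $\beta(p_{i,j})=p_{i,j+1}$, where $p_{i,k_i}=p_{i,0}$.

\smallskip
\emph{Step 2. Removing the perturbation.}
Put $g=f_{L+1}+f_{3L+2}$. Its translates $\alpha^l(g)$, $|l|\le L$, use each of $f_1,\dots,f_{4L+2}$ once, so they are orthogonal to each other and to $R$. By \eqref{small} and Lemma~\ref{types}(1), $R\precsim g$. Lemma~\ref{cob} gives a unitary $w$ with $\|u\alpha(w)-w\|<\varepsilon/2$. For $x\in F$ we have $\alpha(w^*xw)=(u\alpha(w))^*\beta(x)\,u\alpha(w)$. So the partition of unity $P_{i,j}=w^*p_{i,j}w$ satisfies
\[
\|\alpha(P_{i,j})-P_{i,j+1}\|<\varepsilon .
\]

\emph{Step 3. Returning to $A$.}
Let $E,e,U,\mathcal F$ be as in the definition of the Rohlin property. Compression by $E$ is a unital homomorphism from $F$ to the central sequence algebra of $EAE$. Partitions of unity lift from the latter, so there are partitions $(e_{i,j,m})_{i,j}$ of $E$ into projections with $\|e_{i,j,m}-P_{i,j,m}E\|\to0$. They satisfy \eqref{R1} for almost all $m$. Since central sequences asymptotically commute with $U$, the element
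\[
\Ad U\circ\alpha(e_{i,j,m}e)-e_{i,j+1,m}\Ad U\circ\alpha(e)
\]
differs from $(\alpha(P_{i,j,m})-P_{i,j+1,m})\Ad U\circ\alpha(e)$ by a sequence tending to $0$. The limit of its norm is thus at most $\|\alpha(P_{i,j})-P_{i,j+1}\|<\varepsilon$. So \eqref{R2} also holds for almost all $m$.
\end{proof}

The density hypothesis was used only in Step~1, and Steps~2 and~3 need only \eqref{small} and the form of $u$. If the towers are not required to be separately cyclic, the hypothesis can be dropped.

\begin{proposition}\label{weak}
Let $A$ be as in Theorem~\ref{main}. Every automorphism of $A$ that scales the traces has the weak form of the Rohlin property.
\end{proposition}

\begin{proof}
Define $f_j$, $r$ and $R$ as in Step~1, but without shrinking $f$. Then \eqref{small} holds because $1-Nc<c$. So $r\precsim\alpha(f_{N-1})$, and both projections lie under $R$. By \eqref{exp} there is a unitary $u=e^{iH}$ of the required form such that $\beta=\Ad u\circ\alpha$ satisfies $r\le\beta(f_{N-1})$. Since $\beta(f_j)=f_{j+1}$ for $0\le j<N-1$, we have $\beta^{j-k}(r)\le f_{N-k+j}$ for $0\le j<k$. Thus
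\[
p_{2,j}=\beta^{j-k}(r)\quad(0\le j\le k),\qquad
p_{1,j}=\sum_{a=0}^{N/k-1}f_{ak+j}-p_{2,j}\quad(0\le j<k)
\]
are projections with sum $1$, and $\beta(p_{i,j})=p_{i,j+1}$ for $j<k_i-1$. Taking complements gives $\beta(p_{1,k-1}+p_{2,k})=p_{1,0}+p_{2,0}$. Steps~2 and~3 apply to these relations without change.
\end{proof}

\begin{thebibliography}{EEK}

\bibitem[BK]{BK} O.~Bratteli and A.~Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras II}, Q. J. Math. \textbf{51} (2000), 131--154; arXiv:math/9905007.

\bibitem[C75]{C75} A.~Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 383--419.

\bibitem[Eff]{Eff} E.~G. Effros, \emph{Dimensions and C*-algebras}, CBMS Regional Conf. Ser. in Math. \textbf{46}, Amer. Math. Soc., 1981.

\bibitem[EEK]{EEK} G.~A. Elliott, D.~E. Evans and A.~Kishimoto, \emph{Outer conjugacy classes of trace scaling automorphisms of stable UHF algebras}, Math. Scand. \textbf{83} (1998), 74--86.

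\bibitem[EK]{EK} D.~E. Evans and A.~Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras}, Hokkaido Math. J. \textbf{26} (1997), 211--224; arXiv:funct-an/9602008.

\bibitem[HO]{HO} R.~H. Herman and A.~Ocneanu, \emph{Stability for integer actions on UHF C*-algebras}, J. Funct. Anal. \textbf{59} (1984), 132--144.

\bibitem[Hol]{Hol} C.~G. Holton, \emph{The Rohlin property for shifts of finite type}, arXiv:math/0411394.

\bibitem[Kat]{Kat} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem[Kir]{Kir} E.~Kirchberg, \emph{Central sequences in C*-algebras and strongly purely infinite algebras}, in: Operator Algebras, Abel Symp. \textbf{1}, Springer, 2006, 175--231.

\bibitem[K95]{K95} A.~Kishimoto, \emph{The Rohlin property for automorphisms of UHF algebras}, J. Reine Angew. Math. \textbf{465} (1995), 183--196.

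\bibitem[K96]{K96} A.~Kishimoto, \emph{The Rohlin property for shifts on UHF algebras and automorphisms of Cuntz algebras}, J. Funct. Anal. \textbf{140} (1996), 100--123.

\bibitem[Mat]{Mat} H.~Matui, \emph{$\Z$-actions on AH algebras and $\Z^2$-actions on AF algebras}, arXiv:0907.2474.

\bibitem[Naw]{Naw} N.~Nawata, \emph{Trace scaling automorphisms of the stabilized Razak--Jacelon algebra}, arXiv:1704.02414.

\end{thebibliography}

\end{document}
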